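\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\dimh{\dim_{\mathcal H}}
\def\dimb{\overline{\dim}_B}
\def\DS{\mathrm{DS}}
\def\PP{\mathbb P}
\def\cD{\mathcal D}
\def\cQ{\mathcal Q}
\def\hb{\bar h}

\begin{document}
\title{\sc On the phase transition in the dimension spectrum for lacunary continued fraction expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A=\{a_1<a_2<\ldots\}$ be any lacunary set of positive integers with $a_n^{1/n}\to q<\infty$, and put $c=\ln 2/(2\ln q)$. We prove that the continued fraction dimension spectrum of $A$ has local Hausdorff dimension $\min\{1,c/s\}$ at each of its points $s$. This is the law conjectured by Das and Simmons. The spectrum has positive Lebesgue measure near each of its points below $c$, and it is null above $c$. In fact, the dimension generated by a random subset of $A$ has an absolutely continuous distribution below $c$. There are no exceptional alphabets, and the same results hold for infinite self-similar systems. Positive measure cannot be improved to non-empty interior: we construct a lacunary alphabet whose spectrum is a Cantor set of positive measure. The proofs use a self-improving projection estimate for random Dirichlet series, which we derive from the Furstenberg set theorem of Ren and Wang.
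\end{abstract}

\section{Introduction}
For $B\subseteq\mathbb N$ let $J_B$ be the set of irrational numbers in $(0,1)$ whose partial quotients all belong to $B$. The \emph{dimension spectrum} of an infinite alphabet $A=\{a_1<a_2<\ldots\}\subseteq\mathbb N$ is
\[
\DS(A)=\{\dimh(J_B)\colon B\subseteq A\}.
\]
Kesseb\"ohmer and Zhu \cite{KZ} proved the Texan Conjecture, $\DS(\mathbb N)=[0,1]$. Chousionis, Leykekhman and Urba\'nski \cite{CLU1,CLU2} showed that the spectrum is always compact and perfect, and that it is an interval for several classical alphabets; see \cite{Mult} for a recent extension to higher dimensions. Chitanga, Lemmens and Nussbaum \cite{CLN} proved that it is an interval for $P_q=\{q^n\colon n\geq1\}$, but that for $P_q^*=P_q\cup\{1\}$ it contains both an interval and nowhere dense parts.

The central prediction about the size of a general spectrum is due to Das and Simmons \cite[Section 5]{DS}. They conjectured that, for every conformal iterated function system, the local dimension
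\[
\dim_s(\DS)=\lim_{\varepsilon\to0}\dimh\bigl(\DS\cap(s-\varepsilon,s+\varepsilon)\bigr),\qquad s\in\DS,
\]
has the form $\min\{1,c/s\}$ for a constant $c$. The methods of \cite{KZ,CLU2,CLN} compare the effect of one digit with the effect of all larger digits. They describe the spectrum when this comparison eventually always comes out the same way. If the ratios $a_{n+1}/a_n$ fluctuate, the pieces of the spectrum can have gaps at some scales and overlap at others, and the comparison no longer determines its size.

We call $A$ \emph{lacunary} if $\inf_n a_{n+1}/a_n>1$, and we say that it has \emph{growth rate} $q$ if $a_n^{1/n}\to q\in(1,\infty)$. The ratios $a_{n+1}/a_n$ may be unbounded and need not follow any pattern. Our main result proves the predicted law for all such alphabets, and also determines where the spectrum has positive measure. We read $\min\{1,c/0\}$ as $1$.

\begin{theorem}\label{thm1}
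Let $A$ be lacunary with growth rate $q$, and let $c=\frac{\ln2}{2\ln q}$.
\begin{enumerate}[(i)]
\item For every $s\in\DS(A)$ we have $\dim_s(\DS(A))=\min\{1,c/s\}$.
\item Every neighbourhood of a point of $\DS(A)\cap[0,c)$ meets $\DS(A)$ in a set of positive Lebesgue measure.
\item $\DS(A)\cap[c,\infty)$ has Lebesgue measure zero and is nowhere dense.
\end{enumerate}
The same conclusions hold for every alphabet with growth rate $q$ that contains lacunary subsets with growth rates arbitrarily close to $q$.
\end{theorem}

The lower bounds come from a stronger statement about random alphabets.

\begin{theorem}\label{thm2}
Let $A$ be lacunary with growth rate $q$, and let $c=\frac{\ln2}{2\ln q}$. Form $B\subseteq A$ by keeping each digit independently with probability $1/2$, and let $\nu_A$ be the distribution of $\dimh(J_B)$. Then $\nu_A$ is absolutely continuous on $[0,c)$, and
\[
\lim_{\varepsilon\to0}\frac{\ln\nu_A((s-\varepsilon,s+\varepsilon))}{\ln\varepsilon}=\min\{1,c/s\}\quad\mbox{for $\nu_A$-almost every }s.
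\]
\end{theorem}

\begin{theorem}\label{thm3}
Consider an infinite iterated function system of similarities of $\mathbb R^d$ with the open set condition. Suppose that its ratios $r_1\geq r_2\geq\ldots$ satisfy $\limsup r_{n+1}/r_n<1$ and $r_n^{1/n}\to2^{-1/c}$, where $0<c<\infty$. Then the conclusions of Theorems \ref{thm1} and \ref{thm2} hold for this system with this value of $c$.
\end{theorem}

We record two special cases.

\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item For $q\geq2$ the spectrum of $P_q^*$ is nowhere dense above $\frac{\ln2}{2\ln q}$, and its local dimension there is $\frac{\ln2}{2s\ln q}$.
\item If $p,q\geq2$ are multiplicatively independent and $F$ is finite, then the conclusions of Theorem \ref{thm1} hold for $F\cup P_p\cup P_q$ with $c=\frac{\ln2}{2\ln p}+\frac{\ln2}{2\ln q}$.
\end{enumerate}
\end{corollary}

Part (a) confirms a conjecture in \cite[Section 9]{CLN}, and complements the inclusion $[0,\frac{\ln2}{2\ln q}]\subseteq\DS(P_q^*)$ proved in that paper. It is an easy case, as the nowhere density follows already from Lemma \ref{upper}. For (b), delete the powers of $q$ that lie within a factor $1+\varepsilon$ of a power of $p$. By Weyl's theorem their exponents have density $O(\varepsilon)$, and the remaining alphabet is lacunary.

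The positive measure in Theorem \ref{thm1} need not come from intervals.

\begin{theorem}\label{thm4}
There is a lacunary alphabet $A$ with growth rate $16$ for which $\DS(A)$ is a nowhere dense perfect set of positive Lebesgue measure.
\end{theorem}

Let us outline the proof of the lower bounds. Near a point $s$, small pieces of the spectrum look like the set of values of the series $\sum\omega_na_n^{-2s}$ with $\omega_n\in\{0,1\}$. For special values of $s$ these sums can have many coincidences. We must show that the spectrum is not concentrated on its own exceptional parameters.

The usual tools do not suffice for this. Differences of two such series can have multiple zeros, which obstructs the transversality method \cite{So}, and the self-similarity needed in \cite{Ho} is absent. Higher order tangencies are allowed in the restricted projection theorems of Gan, Guo and Wang \cite{GGW} and of Zahl \cite{Za}. Zahl's estimate says, roughly, that a $t$-dimensional set of parameters contains one at which the values have dimension $t$. Since our parameters and values lie in the same set, we need a strict gain over $t$. We prove such a gain in Section 4 and iterate it in Section 6.

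A similar bootstrap was used for radial projections by Orponen, Shmerkin and Wang \cite{OSW}, and the passage from small pieces to the whole set follows the idea of local entropy averages \cite{HS}. Our key lemma is an entropy version of the fact that a solution of a differential equation is determined by its initial value. That fact is exploited in a different way in \cite{Za}.

The one deep result that we quote concerns linear projections of the plane. For $\delta\in2^{-\mathbb N}$, a non-empty set $\mathcal P\subseteq\delta\mathbb Z^d\cap[0,1)^d$ is a \emph{$(\delta,t,C)$-set} if each ball of radius $r\in[\delta,1]$ contains at most $Cr^t|\mathcal P|$ of its points. Put
\[
\Phi_t(T)=\min\{1,\,T,\,(T+t)/2\}.
\]

\begin{theorem}[Ren and Wang {\cite[Theorem 4.1]{RW}}]\label{RW}
Given $t\in(0,1]$, $T\in(0,2]$ and $\varepsilon>0$, there is an $\eta>0$ such that the following holds for all small $\delta\in2^{-\mathbb N}$. Let $\mathcal P\subseteq[0,1)^2$ be a $(\delta,T,\delta^{-\eta})$-set, and for each $p\in\mathcal P$ let $\Theta_p\subseteq[0,1)$ be a $(\delta,t,\delta^{-\eta})$-set with $|\Theta_p|\geq M$. Then
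\[
\bigl|\{(\theta,\lfloor(p_1+\theta p_2)/\delta\rfloor)\colon p\in\mathcal P,\ \theta\in\Theta_p\}\bigr|\geq\delta^{-\Phi_t(T)+\varepsilon}M.
\]
\end{theorem}

The pairs counted here label the dyadic tubes of \cite{RW}. There the sets $\Theta_p$ have comparable sizes, which can be arranged by pigeonholing at the cost of halving $\eta$.

\section{Preliminaries}
Let $\Omega=\{0,1\}^{\mathbb N}$ carry the fair coin measure $\PP$. For a finite word $u$ we write $[u]$ for its cylinder. Throughout, $(r_n)$ is a non-increasing sequence in $(0,1]$ with
\begin{equation}\label{growth}
r_n^{1/n}\to2^{-1/c},\qquad 0<c<\infty.
\end{equation}
The next definition isolates the only property of the dimension that we need.

\begin{definition}
Let $D\colon\Omega\to[0,\infty)$ be continuous, and put $s_u=D(u000\ldots)$. We call $D$ a \emph{dimension map} for $(r_n)$ if for each $\sigma>0$ there are $\gamma>0$ and $C>1$ with the following property. For every word $u$ of sufficiently large length $n$ with $s_u\geq\sigma$, there is a $b_u\in[1/C,C]$ such that
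\begin{equation}\label{lin}
\Bigl|D(\omega)-s_u-b_u\sum_{i>n}\omega_ir_i^{s_u}\Bigr|\leq r_n^{s_u+\gamma}\quad\mbox{for all }\omega\in[u].
\end{equation}
\end{definition}

Suppose that $A$ has growth rate $q$. For $B\subseteq A$ and $s>0$ consider the Perron-Frobenius operator
\[
(L_{s,B}f)(x)=\sum_{a\in B}(a+x)^{-2s}f\Bigl(\frac1{a+x}\Bigr)
\]
on the Lipschitz functions on $[0,1]$. This operator and its derivatives in $s$ are norm continuous in $(s,B)$, where subsets of $A$ are identified with points of $\Omega$. Let $\Lambda(L)$ denote the spectral radius of $L$. We use two standard facts.
\begin{enumerate}[(a)]
\item If $B\neq\emptyset$, then $\Lambda(L_{s,B})$ is an algebraically simple eigenvalue and the rest of the spectrum lies in a smaller disc. There is a strictly positive eigenfunction $v$, and the dual eigenvector $v^*$ is a probability measure. We normalise so that $v^*(v)=1$.
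\item $\Lambda(L_{s+x,B})\leq2^{-x}\Lambda(L_{s,B})$ for $x\geq0$, and $\dimh(J_B)=\inf\{s>0\colon\Lambda(L_{s,B})<1\}$.
\end{enumerate}
Fact (a) is the Ruelle-Perron-Frobenius theorem. Its proof by cone contraction \cite{Ba} applies to finite and infinite $B$, because $L_{s,B}^2$ sends a positive function with $K$-Lipschitz logarithm to one with $(K/4+2s)$-Lipschitz logarithm. For (b), see \cite[Section 5]{NPVL} and \cite[Sections 2 and 3]{CLN}.

By (a) and perturbation theory \cite{Ka}, $\Lambda$ is an analytic function of the real operator $L$ near each $L_{s,B}$ with $B\ne\emptyset$. Its derivative at $L_{s,B}$ is $E\mapsto v^*(Ev)$. Let $R$ be the operator that sends $f$ to the constant function $f(0)$. Direct estimation gives
\begin{equation}\label{rankone}
\|L_{s,\{a\}}-a^{-2s}R\|=O(a^{-2s-1})\qquad(0<s\leq1).
\end{equation}

\begin{lemma}\label{dimmap}
If $A$ has growth rate $q$, then $D(\omega)=\dimh(J_{\{a_n\colon\omega_n=1\}})$ is a dimension map for $r_n=a_n^{-2}$, with $c=\frac{\ln2}{2\ln q}$. In the setting of Theorem \ref{thm3}, the dimension of the subsystem selected by $\omega$ is a dimension map for $(r_n)$.
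\end{lemma}
\begin{proof}
As $\Lambda(L_{s,B})$ is continuous in $(s,B)$, fact (b) shows that $D$ is continuous. It also shows that $\Lambda(L_{s,B})=1$ if $s=\dimh(J_B)>0$. Fix $0<\sigma\leq1$. The operators $L_{s,B}$ with $s=\dimh(J_B)\geq\sigma$ form a compact set. The first two derivatives of $\Lambda$ are bounded on a uniform neighbourhood of this set. On the set itself, $v(0)=v^*(Rv)$ is continuous and positive.

Let $\omega\in[u]$, let $F$ be the set of digits selected by $u$, and let $T$ consist of the other digits selected by $\omega$. Put $s=s_u\geq\sigma$, $s'=D(\omega)$ and $\tau=\sum_{a\in T}a^{-2s}$. Since $\sum_{a\in A}a^{-\sigma}\ln(a+1)<\infty$, both $\tau$ and $\sup_{\sigma\leq x\leq1}\|\partial_xL_{x,T}\|$ are $O(a_n^{-\sigma})$. We have $\Lambda(L_{s,F\cup T})=1+O(\tau)$, so (b) gives $0\leq s'-s=O(\tau)$. Hence, by (\ref{rankone}),
\[
L_{s',F\cup T}-L_{s,F}=(s'-s)\partial_sL_{s,F}+\tau R+O(\tau a_n^{-\sigma}).
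\]
Both operators on the left have spectral radius $1$. Taylor's formula for $\Lambda$ at $L_{s,F}$ therefore yields
\[
0=-\chi(s'-s)+v(0)\tau+O(\tau a_n^{-\sigma}),\qquad\chi=-\partial_s\Lambda(L_{s,F}).
\]
Here $\chi$ is bounded, and $\chi\geq\ln2$ by (b). As $\tau\leq r_n^s2^{o(n)}$, we obtain (\ref{lin}) with $b_u=v(0)/\chi$ and $\gamma=\sigma/4$.

For similarities, $D(\omega)=\inf\{s>0\colon\sum\omega_ir_i^s<1\}$ by \cite{MU}. The same proof applies with the scalar $\sum\omega_ir_i^s$ in place of the operator, $R=1$, and $r_1^x$ in place of $2^{-x}$.
\end{proof}

\begin{lemma}\label{upper}
If $D$ is a dimension map and $\sigma>0$, then $\dimb(D(\Omega)\cap[\sigma,\infty))\leq c/\sigma$.
\end{lemma}
\begin{proof}
If $u$ has length $n$ and $D([u])$ meets $[\sigma,\infty)$, then $s_u\geq\sigma-o(1)$ by uniform continuity. By (\ref{growth}) and (\ref{lin}), the diameter of $D([u])$ is at most $2^{-n\sigma/c+o(n)}$. There are at most $2^n$ such words.
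\end{proof}

\section{Random Dirichlet series}
In Sections 3--6 we assume, in addition to (\ref{growth}), that $r_{n+1}\leq\lambda r_n$ for some $\lambda<1$ and all $n\geq n_0$. Only indices $n\geq n_0$ will be used. Fix an interval $I=[\sigma_1,\sigma_2]\subset(0,\infty)$ with dyadic rational endpoints. Define
\[
X_n(s)=X_n(s;\omega)=\sum_{i>n}\omega_i(r_i/r_n)^s,
\]
and let $\mu_{n,s}$ be the law of $X_n(s)$ under $\PP$. By lacunarity, $X_n$ and each of its derivatives are bounded on $I$, uniformly in $n$ and $\omega$. By (\ref{growth}), for each fixed $C$,
\begin{equation}\label{regular}
r_{n+j}/r_n=2^{-j/c+o(m)}\quad\mbox{uniformly for }n,j\leq Cm.
\end{equation}
A familiar normal families argument bounds the order of tangency between two of these series.

\begin{lemma}\label{type}
There are $k\geq1$ and $\kappa_0>0$ such that, if $i$ is the first index after $n$ with $\omega_i\neq\omega_i'$, then
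\[
\max_{0\leq j\leq k}|X_n^{(j)}(s;\omega)-X_n^{(j)}(s;\omega')|\geq\kappa_0\,\frac{(r_i/r_n)^s}{(1+\ln(r_n/r_i))^k}\quad\mbox{for all }s\in I.
\]
\end{lemma}
\begin{proof}
Write the difference of the two series as $(r_i/r_n)^sg(s)$. The function $g$ is holomorphic for $\mathrm{Re}\,z>0$, and $\bigl||g(z)|-1\bigr|\leq\sum_{e\geq1}\lambda^{e\,\mathrm{Re}\,z}$. Thus all these functions form a normal family, none of whose limits vanishes identically. There is a $k$ such that $\max_{j\leq k}|g^{(j)}(s)|\geq1/k$ for all such $g$ and all $s\in I$, as otherwise some limit would have a zero of infinite order. Leibniz's rule completes the proof.
\end{proof}

We need two notions of dimension with exponentially small errors. Let $\cD_m$ be the partition of $\mathbb R$ into dyadic intervals of length $2^{-m}$. A Borel set $E$ is \emph{$(l,m,t)$-thin} if, inside each member of $\cD_l$, it meets at most $2^{tm}$ members of $\cD_{l+m}$. Let $\cQ_{m,t}(\mu)$ be the largest $\mu$-measure of a $(0,m,t)$-thin set.

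\begin{definition}
Let $\nu$ be a probability measure on $I$ and let $0<t\leq1$.
\begin{enumerate}[(i)]
\item $\nu$ is \emph{$t$-spread} if for all $C$ and $0<t'<t$ there is an $\eta>0$ such that $\nu(E)\leq2^{-\eta m}$ whenever $m$ is large, $0\leq l\leq Cm$ and $E$ is $(l,m,t')$-thin.
\item $\nu$ is \emph{$t$-good} if for all $C$ and $0<t'<t$ there is an $\eta>0$ such that $\int\cQ_{m,t'}(\mu_{n,s})\,d\nu(s)\leq2^{-\eta m}$ whenever $m$ is large and $n\leq Cm$.
\end{enumerate}
\end{definition}

The first property concerns the parameters, and the second concerns the values of the series at typical parameters. Each of them holds for $t$ if and only if it holds for all smaller positive exponents.

\begin{lemma}\label{start}
There is a $t_0>0$ such that every probability measure on $I$ is $t_0$-good.
\end{lemma}
\begin{proof}
Choose $K$ with $\lambda^{K\sigma_1}\leq1/4$, and condition on all digits other than $\omega_{n+K},\omega_{n+2K},\ldots$. If two choices of the remaining digits first differ at $i$, the values of $X_n(s)$ differ by at least $\frac23(r_i/r_n)^s$. By (\ref{regular}) this exceeds $2^{-m}$ when $i\leq n+cm/(2\sigma_2)$ and $m$ is large. Hence $\mu_{n,s}(J)\leq2^{1-cm/(2K\sigma_2)}$ for all $J\in\cD_m$ and $s\in I$.
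\end{proof}

\section{The entropy gain}
In this section $\nu$ is a probability measure on $I$ that is both $t$-spread and $t$-good. We show that it is good with a larger exponent, unless $t\geq\min\{1,c/\sigma_2\}$. Logarithms and Shannon entropies $H$ are in base $2$. We omit integer parts in expressions such as $am$; this affects lengths and cardinalities by bounded factors only.

Consider a sequence of integers $m\to\infty$, indices $n=n(m)=O(m)$, and Borel sets $G_m\subseteq\Omega\times I$ with
\begin{equation}\label{large}
(\PP\times\nu)(G_m)\geq2^{-o(m)}.
\end{equation}
Let $(\omega,S)$ have the law $\PP_m=(\PP\times\nu)(\,\cdot\mid G_m)$. We may shrink $G_m$, keeping (\ref{large}), and pass to a subsequence so that $S$ converges uniformly to a constant $s_0\in I$. Put $\alpha=c/s_0$ and
\[
Y_j=X_n^{(j)}(S),\qquad W[a]=(\omega_{n+1},\ldots,\omega_{n+\alpha am}).
\]
For a bounded random point $X$ of $\mathbb R$ or $\mathbb R^2$, let $X[a]$ be the dyadic cube of side $2^{-am}$ containing it. For $0<d<1$ let $S_d$ be the left endpoint of $S[d]$, and define
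\[
U_d=2^{dm}(S-S_d),\qquad Z_{j,d}=\bigl(X_n^{(j)}(S_d),\,2^{-dm}X_n^{(j+1)}(S_d)\bigr).
\]
The parameters $a$ and $d$ are always rational. With $\pi_u(x,y)=x+uy$, Taylor's formula gives
\begin{equation}\label{taylor}
Y_j=\pi_{U_d}(Z_{j,d})+O(2^{-2dm}),\qquad Y_{j+1}=X_n^{(j+1)}(S_d)+O(2^{-dm}).
\end{equation}

A \emph{variable} will mean a sequence, indexed by $m$, of functions of $(\omega,S)$ with $2^{O(m)}$ values. The \emph{information} of a variable $V$ is the function $v\mapsto-\frac1m\log\PP_m(V=v)$, evaluated at $v=V$. Only countably many variables occur below, counting finite tuples of them as variables too.

\begin{lemma}\label{uniform}
After passing to a subsequence and shrinking $G_m$, keeping (\ref{large}), the information of each of these variables $V$ converges in probability to a constant $h(V)$. Moreover, $H(V)/m\to h(V)$.
\end{lemma}
\begin{proof}
If $V$ has at most $2^{Cm}$ values, its information exceeds $C+x$ with probability at most $2^{-xm}$. So for each $i$ there are events $G_m'$, of probability bounded below, on which each of the first $i$ informations lies in a bounded interval of length $1/i$. Let $i\to\infty$ so slowly that $\PP_m(G_m')\geq1/m$, and pass to a diagonal subsequence along which these intervals converge.

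Put $\PP_m'=\PP_m(\,\cdot\mid G_m')$. We have $\PP_m'(V=v)\leq m\PP_m(V=v)$, and the values with $\PP_m'(V=v)<\PP_m(V=v)/m$ have total $\PP_m'$-probability at most $1/m$. Hence conditioning on $G_m'$ changes each information by $o(1)$ in probability. The tail bound above gives convergence of the expectations.
\end{proof}

We call the resulting sequence a \emph{sample}. In a sample $h$ satisfies all the Shannon inequalities. We write $h(V\mid V')=h(V,V')-h(V')$ and
\[
\hb(V\mid V')=h(V\mid V',S[1]).
\]
If $h(V\mid V')<x$, then with probability tending to $1$ the value of $V$ lies in a list of at most $2^{xm}$ values that depends only on $V'$. We say that $V'$ \emph{determines} $V$ if $h(V\mid V')=0$. This is the case if each value of $V'$ allows only $2^{o(m)}$ values of $V$. For instance, (\ref{taylor}) shows that, given $S[1]$,
\begin{equation}\label{equiv}
Z_{j,d}[a]\mbox{ and }(Y_j[a],Y_{j+1}[a-d])\mbox{ determine each other for }d\leq a\leq\min\{2d,1\}.
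\end{equation}

\begin{lemma}\label{facts}
In a sample the following hold for $0\leq a\leq b\leq1$.
\begin{enumerate}[(i)]
\item $\hb(W[a])=\alpha a$. If $V$ and $V'$ are determined by $(W[1],S[a])$, then
\[
h(V\mid V',S[a])=\hb(V\mid V')\quad\mbox{and}\quad h(S[b]\mid V,S[a])=h(S[b]\mid S[a]).
\]
\item Given $S[1]$, the variable $W[a]$ determines each $Y_j[a]$, and $(Y_0[a],\ldots,Y_k[a])$ determines $W[a]$. Also, $(W[1],S[d])$ determines $Z_{j,d}[a]$.
\item $h(S[b]\mid S[a])\geq t(b-a)$.
\item $\hb(Y_0[b]\mid Y_0[a])\geq\hb(Y_0[b]\mid W[a])\geq t(b-a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (\ref{large}), $\PP_m(W[a]=w,\,S[1]=J)\leq2^{-\alpha am+o(m)}\nu(J)$. Outside an event of probability at most $1/m$, we also have $\PP_m(S[1]=J)\geq\nu(J)/m$ at the observed $J$. Thus $\hb(W[a])=h(W[a])=\alpha a$. So $W[1]$ and $S[1]$ have mutual information $o(m)$. The same then holds for $(V,V')$ and $S[1]$ conditionally on $S[a]$, which gives both identities.

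(ii) By (\ref{regular}), the digits after $W[a]$ contribute at most $2^{-am+o(m)}$ to each derivative of $X_n$ at $S$ or $S_d$. This gives the first and last assertions. For $a'<a$ and large $m$, Lemma \ref{type} shows that $S[1],Y_0[a],\ldots,Y_k[a]$ allow only one value of $W[a']$. Now let $a'\to a$.

(iii) Otherwise there is a $t'<t$ such that $S$ lies in an $(am,(b-a)m,t')$-thin set with $\PP_m$-probability tending to $1$. This contradicts (\ref{large}), since $\nu$ is $t$-spread.

(iv) The first inequality follows from (ii). Put $n'=n+\alpha am$. Then $Y_0$ is a function of $(W[a],S)$ plus $(r_{n'}/r_n)^SX_{n'}(S)$, and $(r_{n'}/r_n)^S=2^{-am+o(m)}$. Suppose that the second inequality fails. Then, for some $t'<t$ and with $\PP_m$-probability tending to $1$, the point $X_{n'}(S)$ lies in a $(0,(b-a)m,t')$-thin set depending only on $(W[a],S)$. Under $\PP\times\nu$ the digits after $n'$ are independent of $(W[a],S)$. As $\nu$ is $t$-good, this event has exponentially small $(\PP\times\nu)$-measure, which again contradicts (\ref{large}).
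\end{proof}

Next we translate Theorem \ref{RW} into this language.

\begin{lemma}\label{planar}
Let $V$ be determined by $(W[1],S[d])$. For $0\leq a\leq\min\{2d,1\}$ put
\[
f(a)=\hb(Y_j[a]\mid V),\qquad g(a)=\hb(Z_{j,d}[a]\mid V),
\]
and extend $f$ and $g$ to real $a$ by continuity. Then $f'\geq\Phi_t(g')$ almost everywhere. In particular, $g\leq2f$.
\end{lemma}
\begin{proof}
Write $Z=Z_{j,d}$. The functions $f$ and $g$ are non-decreasing and vanish at $0$. They are Lipschitz with constants $1$ and $2$, respectively. As $\Phi_t(T)\geq T/2$ on $[0,2]$, the last assertion follows from the first.

Let $a_0$ be an interior point at which both functions are differentiable and $T=g'(a_0)>0$. Fix $\varepsilon>0$ and take $\eta$ from Theorem \ref{RW}. Choose rationals $a$ and $\tau\in(0,1-d)$, with $|a-a_0|\leq\tau$ and $\tau$ so small that
\begin{equation}\label{window}
f(a+\tau)-f(a)\leq(f'(a_0)+\varepsilon)\tau,\qquad g(a+x)-g(a)\geq Tx-\eta\tau/4\quad(0\leq x\leq\tau).
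\end{equation}
Put $\delta=2^{-\tau m}$ and $K=(V,S[d],Z[a])$. Rescale $Z[a]$ to $[0,1)^2$ and $S[d]$ to $[0,1)$. Let $p$ and $\theta$ be the lower corners of the images of $Z[a+\tau]$ and $S[d+\tau]$, and let $y=\lfloor(p_1+\theta p_2)/\delta\rfloor$. By Lemma \ref{facts}, for $0\leq x\leq\tau$,
\begin{equation}\label{frostman}
h(Z[a+x]\mid K)=g(a+x)-g(a),\qquad h(S[d+x]\mid K,p)=h(S[d+x]\mid K)\geq tx.
\end{equation}

Let $x$ range over a finite rational grid in $[0,\tau]$ that contains the endpoints and has mesh at most $\eta\tau/8$. There are events $E$, with $\PP_m(E)\to1$, on which the informations of
\[
K,\quad(K,Z[a+x]),\quad(K,p,S[d+x]),\quad(K,\theta,y)
\]
are all within $o(1)$ of their limits. Condition on a value of $K$ for which $E$ has conditional probability at least $3/4$. Let $\mathcal P$ be the set of values of $p$ given which $E$ has probability at least $1/2$. Let $\Theta_p$ be the set of values of $\theta$ that occur on $E$ together with $p$.

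The set $\mathcal P$ carries at least half of the conditional probability, and its points have equal probabilities up to factors $2^{o(m)}$. For $x$ in the grid, a dyadic square of side $2^{-xm}$ that meets $\mathcal P$ has probability at most $2^{-(Tx-\eta\tau/4)m+o(m)}$, by (\ref{window}) and (\ref{frostman}). Hence $\mathcal P$ is a $(\delta,T,\delta^{-\eta})$-set for large $m$. In the same way each $\Theta_p$ is a $(\delta,t,\delta^{-\eta})$-set, with $2^{mh(\theta\mid K)+o(m)}$ elements. On the other hand, at most $2^{mh(\theta,y\mid K)+o(m)}$ pairs $(\theta,y)$ occur on $E$. Theorem \ref{RW} now gives
\[
(\Phi_t(T)-\varepsilon)\tau\leq h(y\mid K,\theta)=\hb(y\mid V,Z[a]),
\]
where the equality is Lemma \ref{facts}(i) at level $d+\tau$.

Given $S[1]$ and $Z[a]$, the variables $y$ and $Y_j[a+\tau]$ determine each other by (\ref{taylor}), and $Y_j[a]$ is determined. So the right-hand side is at most $f(a+\tau)-f(a)$. It follows from (\ref{window}) that $f'(a_0)\geq\Phi_t(T)-2\varepsilon$.
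\end{proof}

The next lemma is the heart of the proof. It says that if the values of the series have little more than the guaranteed entropy $t$, then they cannot determine the first derivative. Indeed, they would then determine all derivatives, and hence the digits.

\begin{lemma}\label{key}
In a sample put $\Delta=\hb(Y_0[1])-t\geq0$ and $\Gamma=\hb(Y_1[1/2]\mid Y_0[1])$. Then
\[
\Gamma+\Delta\geq2^{-2k-1}(\alpha-t)\qquad\mbox{and}\qquad(1-t)\Gamma\leq\Delta.
\]
\end{lemma}
\begin{proof}
We first show that for $0\leq a\leq1$ and all $j$,
\begin{equation}\label{descent}
\hb(Y_j[a]\mid Y_0[a])\leq\hb(Y_j[a]\mid Y_0[1])+\Delta.
\end{equation}
By the symmetry of mutual information and Lemma \ref{facts}(ii) and (iv), the difference of the two entropies equals
\begin{align*}
\hb(Y_0[1]\mid Y_0[a])-\hb(Y_0[1]\mid Y_0[a],Y_j[a])&\leq\hb(Y_0[1])-\hb(Y_0[a])-\hb(Y_0[1]\mid W[a])\\
&\leq t+\Delta-ta-t(1-a)=\Delta.
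\end{align*}

For $j\geq1$ let $e_j=\hb(Y_j[2^{-j}]\mid Y_0[1])$, so that $e_1=\Gamma$. Put $a=2^{-j}$, $d=a/2$ and $V=Z_{0,d}[a]$. By (\ref{equiv}), given $S[1]$, the variable $V$ is equivalent to $(Y_0[a],Y_1[d])$. In particular $\hb(V\mid Y_0[1])\leq\Gamma$. From (\ref{equiv}), Lemma \ref{planar} and (\ref{descent}) we get
\[
\hb(Y_{j+1}[d]\mid V)\leq\hb(Z_{j,d}[a]\mid V)\leq2\hb(Y_j[a]\mid V)\leq2\hb(Y_j[a]\mid Y_0[a])\leq2(e_j+\Delta).
\]
Thus $e_{j+1}\leq\Gamma+2e_j+2\Delta$, and by induction $e_j\leq(2^j-1)\Gamma+(2^j-2)\Delta$.

Now take $a=2^{-k}$. By Lemma \ref{facts}(ii),
\[
\hb(W[a]\mid Y_0[1])\leq e_1+\cdots+e_k\leq(2^{k+1}-2)(\Gamma+\Delta).
\]
By Lemma \ref{facts}(i) and (iv),
\[
\hb(W[a]\mid Y_0[1])=\hb(W[a])+\hb(Y_0[1]\mid W[a])-\hb(Y_0[1])\geq(\alpha-t)a-\Delta.
\]
Together these prove the first inequality.

For the second, apply Lemma \ref{planar} with $j=0$, $d=1/2$ and $V$ constant. Then $f(1)=t+\Delta$ and $g(1)-f(1)=\Gamma$. Also $t\leq f'\leq1$ almost everywhere, by Lemma \ref{facts}(iv). Where $f'<1$, the inequality $f'\geq\Phi_t(g')$ gives $g'-f'\leq f'-t$. Where $f'=1$, we have $g'-f'\leq1$. In both cases $(1-t)(g'-f')\leq f'-t$, and we integrate over $[0,1]$.
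\end{proof}

\begin{proposition}\label{gain}
If $\nu$ is $t$-spread and $t$-good, where $0<t<\min\{1,c/\sigma_2\}$, then $\nu$ is $t_1$-good for some $t_1>t$.
\end{proposition}
\begin{proof}
Put $t_1=\min\{1,\,t+2^{-2k-2}(1-t)(c/\sigma_2-t)\}$. By Lemma \ref{key}, every sample satisfies $\hb(Y_0[1])\geq t_1$.

If $\nu$ is not $t_1$-good, there is a $t'<t_1$ such that $\int\cQ_{m,t'}(\mu_{n,s})\,d\nu(s)\geq2^{-o(m)}$ along a sequence with $n=O(m)$. For each $J\in\cD_m$ meeting $I$, choose $s_J\in J\cap I$ at which the integrand is at least half of its supremum on $J\cap I$. Let $E_J$ be a thin set that attains $\cQ_{m,t'}(\mu_{n,s_J})$. The sets
\[
G_m=\bigcup_J\{\omega\colon X_n(s_J;\omega)\in E_J\}\times(J\cap I)
\]
satisfy (\ref{large}). Since $|X_n(S)-X_n(s_J)|=O(2^{-m})$ for $S\in J$, each value of $S[1]$ allows only $O(2^{t'm})$ values of $Y_0[1]$ on $G_m$. This produces a sample with $\hb(Y_0[1])\leq t'$, a contradiction.
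\end{proof}

\section{A smoothing estimate}
Fix a smooth, compactly supported probability density $\varphi$. Put $\psi(x)=2\varphi(2x)-\varphi(x)$ and $\psi_\delta(x)=\delta^{-1}\psi(x/\delta)$. For a finite measure $\mu$ define
\[
\|\mu\|_m=\sup\{\|\mu*\psi_\delta\|_{L^1}\colon2^{-m-1}\leq\delta\leq2^{-m}\}.
\]
This quantity is subadditive in $\mu$ and is at most twice the mass of $\mu$. If $\mu$ and $\mu'$ are the laws of two random variables that differ by at most $\varepsilon$, then
\begin{equation}\label{coupling}
\bigl|\,\|\mu\|_m-\|\mu'\|_m\bigr|=O(2^m\varepsilon).
\end{equation}
Below $c$, Lemma \ref{key} forces the first derivative to carry extra entropy. Falconer's $L^2$ argument \cite{Fa1} turns this into smoothness.

\begin{proposition}\label{smooth}
Suppose that $\sigma_2<c$. For each $C$ there is an $\eta>0$ such that $\int_I\|\mu_{n,s}\|_m\,ds\leq2^{-\eta m}$ whenever $m$ is large and $n\leq Cm$.
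\end{proposition}
\begin{proof}
Let $\nu$ be normalised Lebesgue measure on $I$. It is $1$-spread, so it is $1$-good by Lemma \ref{start} and Proposition \ref{gain}. We can therefore use Lemma \ref{key} with $t=1$, in which case $\Delta=0$. Choose a rational $\zeta\in(0,1/2)$ with $3\zeta\leq2^{-2k-1}(c/\sigma_2-1)$, and put $d=1/2+\zeta$ and $Z=Z_{0,d}$. In every sample $\Gamma\geq3\zeta$, so (\ref{equiv}) gives
\begin{equation}\label{surplus}
\hb(Z[1]\mid Z[d])=\hb(Y_0[1]\mid Y_0[d])+\hb(Y_1[1-d]\mid Y_0[1])\geq1-d+2\zeta.
\end{equation}

For $J\in\cD_{dm}$ with $J\subseteq I$, let $\rho_J$ be the law of $Z$ under $\PP$ when $S\in J$. For a dyadic square $Q$ of side $2^{-m}$, let $\hat Q$ be its ancestor of side $2^{-dm}$. Call $Q$ \emph{heavy} if $\rho_J(Q)>2^{-(1-d+\zeta)m}\rho_J(\hat Q)$. Each $\hat Q$ contains at most $2^{(1-d+\zeta)m}$ heavy squares. Hence the event that $Z[1]$ is heavy has exponentially small $(\PP\times\nu)$-measure, uniformly in $n\leq Cm$. Indeed, otherwise these events would produce a sample violating (\ref{surplus}).

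Fix $J$ and $\hat Q$, and let $\rho$ be the restriction of $\rho_J$ to the squares in $\hat Q$ that are not heavy. For $0\leq u\leq1$, the projection $\pi_u\rho$ is supported in an interval of length $O(2^{-dm})$. Also $|\hat\psi(\xi)|\lesssim\min\{|\xi|,|\xi|^{-2}\}$. The Cauchy-Schwarz inequality, Plancherel's theorem and the substitution $z=(\xi,u\xi)$ give
\begin{align*}
\Bigl(\int_0^1\|\pi_u\rho\|_m\,du\Bigr)^2&\lesssim2^{-dm}\int_0^1\!\!\int_{\mathbb R}|\hat\rho(\xi,u\xi)|^2\min\{|2^{-m}\xi|^2,|2^{-m}\xi|^{-4}\}\,d\xi\,du\\
&\lesssim2^{-dm-m}\int_{\mathbb R^2}|\hat\rho(z)|^2(1+2^{-m}|z|)^{-4}\,dz\\
&\lesssim2^{(1-d)m}\sum_Q\rho(Q)^2\leq2^{-\zeta m}\rho_J(\hat Q)^2.
\end{align*}
In the third line we used that, by Plancherel's theorem, the integral of $|\hat\rho|^2$ over any disc of radius $2^m$ is $O(2^{2m}\sum_Q\rho(Q)^2)$.

Take square roots, sum over $\hat Q$, add the heavy squares and average over $J$. It follows that the average over $J$ of $\int_0^1\|\pi_u\rho_J\|_m\,du$ is exponentially small. Finally, let $s$ be the point of $J$ with $U_d=u$. By (\ref{taylor}) and (\ref{coupling}), $\|\mu_{n,s}\|_m=\|\pi_u\rho_J\|_m+O(2^{-2\zeta m})$.
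\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}
Let $D$ be a dimension map, and let $\Omega_0$ be a cylinder with $D(\Omega_0)\subseteq I$. From now on $\nu$ is the law of $D$ under $\PP(\,\cdot\mid\Omega_0)$. We first describe its small pieces.

\begin{lemma}\label{magnify}
There is a $\kappa>0$ with the following property. For every large $l$, the set $\Omega_0$ can be partitioned into cylinders $[u]$, of lengths $n=n(u)=O(l)$, and there are numbers $\beta_u=2^{-l+o(l)}$, such that
\[
\Bigl|\frac{D(\omega)-s_u}{\beta_u}-X_n(s;\omega)\Bigr|\leq2^{-\kappa l}\quad\mbox{for all }\omega\in[u]\mbox{ and all }s\in D([u]).
\]
\end{lemma}
\begin{proof}
For $\omega\in\Omega_0$ take the shortest prefix $u$ with $[u]\subseteq\Omega_0$ whose length $n$ satisfies $r_n^{s_u}\leq2^{-l}$. Then $n$ is comparable to $l$. Deleting the last letter of $u$ changes $s_u$ by $o(1)$ and $\log r_n$ by $o(l)$. Hence $\beta_u=b_ur_n^{s_u}$ equals $2^{-l+o(l)}$. By (\ref{lin}), the estimate holds at $s=s_u$ with error $O(r_n^\gamma)=O(2^{-\gamma l/\sigma_2})$. The set $D([u])$ has diameter $O(2^{-l})$, and $X_n$ is uniformly Lipschitz. So any $\kappa<\min\{1,\gamma/\sigma_2\}$ will do.
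\end{proof}

\begin{lemma}\label{feedback}
If $\nu$ is $t$-good, then it is $t$-spread.
\end{lemma}
\begin{proof}
Let $0<t'<t''<t$ and $l\leq Cm$, and let $E$ be $(l,m,t')$-thin. Suppose first that $m\leq\kappa l$, and use the partition from Lemma \ref{magnify}. Each $D([u])$ meets $2^{o(m)}$ members of $\cD_l$. Thus the $2^{-m}$-neighbourhood of $((E\cap D([u]))-s_u)/\beta_u$ is $(0,m,t'')$-thin for large $m$. It follows that
\[
\PP(D\in E\mid[u])\leq\cQ_{m,t''}(\mu_{n(u),s})\quad\mbox{for every }s\in D([u]).
\]
Take $s=D(\omega)$ and average over $\omega\in\Omega_0$. This gives $\nu(E)\leq\sum_{n=O(l)}\int\cQ_{m,t''}(\mu_{n,s})\,d\nu(s)$, which is exponentially small.

In general, let $N_0=\lceil2/\kappa\rceil$ and fix $N$ with $t''(1-N_0/N)>t'$. Divide $[l,l+m]$ into $N$ nearly equal parts by integers $l=l_0<\ldots<l_N=l+m$. For $N_0\leq i<N$, let $E_i$ be the union of the members of $\cD_{l_{i+1}}$ that carry more than a fraction $2^{-t''(l_{i+1}-l_i)}$ of the mass of their ancestor in $\cD_{l_i}$. This set is $(l_i,l_{i+1}-l_i,t'')$-thin, so $\nu(E_i)$ is exponentially small by the first case. A member of $\cD_{l+m}$ outside all the $E_i$ carries a fraction $O(2^{-t''(1-N_0/N)m})$ of the mass of its ancestor in $\cD_l$. Hence
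\[
\nu(E)\leq\sum_i\nu(E_i)+O\bigl(2^{t'm-t''(1-N_0/N)m}\bigr),
\]
which is exponentially small as well.
\end{proof}

\begin{proposition}\label{local}
The measure $\nu$ is $t_*$-spread, where $t_*=\min\{1,c/\sigma_2\}$, and it vanishes on sets of Hausdorff dimension less than $t_*$. If $\sigma_2<c$, then $\nu$ is absolutely continuous.
\end{proposition}
\begin{proof}
By Lemma \ref{start} there is a largest $t\in(0,t_*]$ for which $\nu$ is $t$-good. By Lemma \ref{feedback}, $\nu$ is $t$-spread. Proposition \ref{gain} then forces $t=t_*$.

Let $t'<t''<t_*$. For large $m$, the members of $\cD_m$ of mass greater than $2^{-t'm}$, together with their neighbours, form a $(0,m,t'')$-thin set. By the Borel-Cantelli lemma, the lower pointwise dimension of $\nu$ is at least $t_*$ almost everywhere. This is equivalent to the second assertion \cite[Chapter 10]{Fa2}.

Now let $\sigma_2<c$, so that $\nu$ is $1$-spread. We transfer Proposition \ref{smooth}, in which we may take $\eta<1$, from Lebesgue measure to $\nu$. By (\ref{coupling}), the function $s\mapsto\|\mu_{n,s}\|_m$ is Lipschitz with constant $O(2^m)$. So the set where it exceeds $2^{-\eta m/2}$ meets only $O(2^{(2-\eta/2)m})$ members of $\cD_{2m}$. This set therefore has exponentially small $\nu$-measure. Thus for each $C$ there is an $\eta'>0$ such that
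\begin{equation}\label{transfer}
\int\|\mu_{n,s}\|_m\,d\nu(s)\leq2^{-\eta'm}\quad\mbox{for large $m$ and }n\leq Cm.
\end{equation}

Given a large integer $M$, apply Lemma \ref{magnify} with $l=\lfloor M/(1+\kappa/3)\rfloor$. Choose $m=m(u)$ with $2^{-m-1}<2^{-M}/\beta_u\leq2^{-m}$, so that $m=\kappa l/3+o(l)$. Let $\nu_u$ be the law of $D$ given $[u]$. Rescaling and (\ref{coupling}) show that
\[
\|\nu_u*\psi_{2^{-M}}\|_{L^1}\leq\|\mu_{n(u),s}\|_{m(u)}+O(2^{-\kappa l/2})\quad\mbox{for every }s\in D([u]).
\]
Again take $s=D(\omega)$ and average. Only $O(M^2)$ pairs $(n(u),m(u))$ occur, so (\ref{transfer}) shows that $\|\nu*\psi_{2^{-M}}\|_{L^1}$ decays exponentially in $M$. These norms are the $L^1$ distances between successive mollifications of $\nu$ by $2^M\varphi(2^M\cdot)$. The mollifications therefore converge in $L^1$, and $\nu$ has a density.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}]
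Let $D$ be the dimension map from Lemma \ref{dimmap}, so that the spectrum is $D(\Omega)$. Lemma \ref{upper} gives the upper bound in Theorem \ref{thm1}(i). It also shows that the compact set $D(\Omega)\cap[c,\infty)$ is null, hence nowhere dense. Neither conclusion uses lacunarity.

Assume lacunarity, and let $s>0$ be a point of the spectrum. Every interval $I$ with $s$ in its interior contains the image of a cylinder. Proposition \ref{local}, applied to short intervals $I$, gives (i) and (ii) at $s$. They follow at $s=0$ because $0$ is a limit of positive values of $D$, namely those given by two large digits.

The preimage of the interior of $I$ is a countable disjoint union of cylinders. On this interior the law of $D$ is therefore a sum of multiples of the measures in Proposition \ref{local}. As $D>0$ almost surely, the law is absolutely continuous on $[0,c)$. By Proposition \ref{local}, Lemma \ref{upper} and \cite[Chapter 10]{Fa2}, its lower and upper pointwise dimensions lie between $\min\{1,c/\sigma_2\}$ and $\min\{1,c/\sigma_1\}$ at almost every interior point of $I$. There are only countably many intervals $I$, so Theorem \ref{thm2} follows. The same arguments prove Theorem \ref{thm3}.

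For the last sentence of Theorem \ref{thm1}, let $U$ be an open neighbourhood of $s\in\DS(A)$. By continuity there is a finite $F\subset A$ with $\dimh(J_F)\in U$. If $A'\subseteq A$ is lacunary with growth rate $q'$, then so is $A'\cup F$. Its spectrum lies in $\DS(A)$ and meets $U$. Apply (i) and (ii) to $A'\cup F$, with $U$ small and $q'$ close to $q$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}
\begin{proof}[Proof of Theorem \ref{thm4}]
Enumerate the rationals in $(0,1)$ as $s_1,s_2,\ldots$. We start with $a_i=16^i$. At stage $j$ we alter one finite block of digits, far beyond those already altered, so as to remove a point near $s=s_j$ from the spectrum. We will always keep $a_{i+1}/a_i\geq3/2$.

Take $n$ large, depending on $s$ and on the earlier stages. Put $N=\lceil n(1+\frac1{2s})\rceil$ and $p=\lfloor\sqrt n\rfloor$. Write each $i\in(n,N]$ as $i=i_0+e$, where $i_0\equiv n\pmod p$ and $1\leq e\leq p$. Let $w_i$ be the integer multiple of $(16^{i_0}2^p)^{-2s}/p$ nearest to $(16^{i_0}2^e)^{-2s}$. The numbers $w_i$ with a common $i_0$ have $O(p^24^{sp})$ distinct subsums. So the set $\Sigma$ of all subsums of $w_{n+1},\ldots,w_N$ satisfies
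\[
|\Sigma|\leq4^{s(N-n)}2^{o(n)}=2^{n+o(n)},\qquad\max\Sigma=o(1).
\]

For $F\subseteq\{a_1,\ldots,a_n\}$ and $\tau\in\Sigma$, consider the function $x\mapsto\Lambda(L_{x,F}+\tau R)$ on the interval $|x-s|\leq n^{-2}$. By compactness and facts (a) and (b) of Section 2, for large $n$ it either stays a fixed distance away from $1$, or has derivative at most $-1/2$ throughout. Thus it is within $2^{-3n}$ of $1$ on a set of length $O(2^{-3n})$. There are at most $2^{2n+o(n)}$ pairs $(F,\tau)$. Hence the interval contains a point $x=x_j$ with
\begin{equation}\label{avoid}
|\Lambda(L_{x,F}+\tau R)-1|>2^{-3n}\quad\mbox{for all $F$ and }\tau.
\end{equation}

For $n<i\leq N$ redefine $a_i=\lfloor w_i^{-1/(2x)}\rfloor=(1+o(1))16^{i_0}2^e$. Consecutive ratios remain at least $3/2$, and $\log_{16}a_i=i+O(\sqrt i)$. So the alphabet $A$ obtained after all stages is lacunary with growth rate $16$.

In this block $a_i^{-2x}=w_i(1+O(16^{-n}))$. Whatever happens at the later stages, $\sum_{i>N}a_i^{-2x}=O(16^{-2xN})=O(16^{-n})$. By (\ref{rankone}), every $B\subseteq A$ therefore satisfies
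\[
\|L_{x,B}-L_{x,F}-\tau R\|=O(2^{-4n})
\]
for one of the pairs $(F,\tau)$. The function $\Lambda$ is uniformly Lipschitz near those of these operators that have spectral radius close to $1$. So for large $n$, (\ref{avoid}) implies that $\Lambda(L_{x,B})\neq1$. Thus $x_j\notin\DS(A)$.

The points $x_j$ are dense in $(0,1)$, so the compact set $\DS(A)$ is nowhere dense. By Theorem \ref{thm1} it has no isolated points and has positive Lebesgue measure.
\end{proof}

\section{Final remarks and open problems}
Some separation of the digits is needed in Theorem \ref{thm1}. Let $A=\{1,2\}\cup\{b^j,b^j+1\colon j\geq1\}$ with $b\geq4$, so that $c=\ln2/\ln b\leq1/2<\dimh(J_{\{1,2\}})$. Suppose that $B\subseteq A$ and $\dimh(J_B)\geq s>0$. Delete the digits with $j>n$. For $j>2sn/(2s+1)$, replace $b^j+1$ by $b^j$ whenever only the former is present. This changes the operator, and hence the dimension, by $O(b^{-2sn})$. Counting the resulting sets gives
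\[
\dimb(\DS(A)\cap[s,1])\leq\frac{2s\ln4+\ln3}{2s(2s+1)\ln b}<\frac cs.
\]

Our argument does not cover all lacunary alphabets for which $a_n^{1/n}$ fails to converge. It is natural to expect the same conclusions with $q=\limsup a_n^{1/n}$. However, after a very long gap in the alphabet one has to understand the spectrum at scales far below the error term in (\ref{lin}).

Theorem \ref{thm4} uses unbounded ratios $a_{n+1}/a_n$. It would be interesting to know which conditions on the ratios force $\DS(A)\cap[0,c)$ to lie in the closure of its interior, and for which alphabets the density of $\nu_A$ is locally bounded on $(0,c)$.

\end{document}
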